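# The Bernstein–von Mises theorem for symmetric errors under finite Fisher information alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider location, regression and random intercept models with an unknown symmetric error density. We construct one prior, independent of the sample size and of the design, under which the efficient Bernstein–von Mises theorem holds in total variation for every symmetric error density with finite Fisher information. This is a Bayesian counterpart of Stone's theorem on adaptive estimation. For the usual symmetrized Dirichlet process mixture of normals with an inverse gamma variance, we prove the same conclusion for scalar errors under finite Fisher information and finite variance. The proofs use no Donsker condition and no contraction rate. They rest on the fact that a prior on the bandwidth makes the marginal likelihood nearly superharmonic in the data.

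## 1. Results

### 1.1 Setting

We observe
$$Y_i=X_i\theta_0+\varepsilon_i\in\mathbb R^d,\qquad i=1,\dots,n,$$
where $\theta_0\in\mathbb R^p$ and $d,p$ are fixed. The $X_i$ are deterministic $d\times p$ matrices, which may depend on $n$. The errors are i.i.d. with law $P_0$ and density $f_0$. We assume:

**(D)** $\|X_i\|\le L$ for all $i,n$, and $\liminf_n\lambda_{\min}\big(n^{-1}\sum_iX_i^TX_i\big)>0$.

**(F)** $f_0(x)=f_0(-x)$, and $f_0$ has finite Fisher information, that is, $\sqrt{f_0}\in H^1(\mathbb R^d)$.

Put $u=\nabla f_0/f_0$ on $\{f_0>0\}$ and $u=0$ elsewhere. Let $J=P_0uu^T$. This matrix is positive definite, since a nonzero $L^2$ function cannot be constant along a direction. Define
$$S_n=-\frac1{\sqrt n}\sum_iX_i^Tu(\varepsilon_i),\qquad V_n=\frac1n\sum_iX_i^TJX_i .$$

We put independent priors $\pi$ on $\theta$ and $\Pi$ on the error density $f$. Throughout, $\pi$ is any probability measure that has a Lebesgue density near $\theta_0$, continuous and positive at $\theta_0$. The Bernstein–von Mises assertion is
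$$\sup_B\Big|\Pr\big(\sqrt n(\theta-\theta_0)\in B\mid Y\big)-N(V_n^{-1}S_n,V_n^{-1})(B)\Big|\to0\quad\text{in probability.}\tag{BvM}$$
This is the limit obtained when $f_0$ is known. Finite Fisher information is needed even to state it.

### 1.2 Previous results

Stone [15] proved that the centre of symmetry can be estimated efficiently under (F) alone, and Bickel [3] treated regression. The Bayesian results require much more.

- Chae [7] proved (BvM) for the location, regression and random intercept models. The true error density, and every density charged by the prior, must be a normal mixture with means and scales in a fixed set $[-M,M]\times[\sigma_1,\sigma_2]$, where $\sigma_1>0$.
- Chae, Kim and Kleijn [8] gave general conditions, with applications to Dirichlet mixtures and series priors. Near $f_0$, the log densities and their scores must obey a common Lipschitz bound with a square integrable envelope. The score process must also satisfy a Donsker-type condition.
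- Chae, Lin and Dunson [9] extended the compact mixture setting to sparse regression.
- Lee, Chae and Lin [11] removed the mixture assumption in sparse regression. Their $f_0$ is positive and locally Hölder, has tails of exponential type, and has a log density with three polynomially bounded derivatives. Their prior depends on $n$, and they need a sufficiently fast contraction rate.

General semiparametric theorems [4, 5, 6] assume likelihood expansions that are uniform over nuisance neighbourhoods. The recent papers [10, 13] treat other models. We know of no earlier prior that gives (BvM) for all densities satisfying (F), even in the scalar location model.

### 1.3 New results

Let $\phi_v$ be the $N(0,vI_d)$ density. Our priors have the form
$$f=F*\phi_v,\tag{1}$$
where $F$ is a random symmetric probability measure and $v$ is independent of $F$ with density $w$. We assume:

**(W)** $w>0$ on $(0,\infty)$, and $e^{\lambda v}w(v)$ is nondecreasing for some $\lambda\ge0$. For some $\kappa>d/2$ and all small $s$, $\int_0^sw\le\exp(-s^{-\kappa})$.

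Condition (W) holds if $v^{-k}$ has a gamma distribution for some $k>d/2$. Indeed, $w'/w$ is then bounded below, and any $\kappa\in(d/2,k)$ works. For $d=1$ this includes every inverse gamma prior on $v$.

**The prior $\Pi^*$.** Let $k_{\mu,s}(x)=C_d\,s\,(s^2+|x-\mu|^2)^{-(d+1)/2}$ be the Cauchy density. For $m\ge1$ define the nested finite sets
$$D_m=\big\{(\mu,s):\ s\in\{4^{-m},4^{-m+1},\dots,4^m\},\ \mu\in4^{-m}\mathbb Z^d,\ |\mu|^2\le4^m(s\vee1)\big\},$$
and put $N_m=|D_m|$. Draw a level $m$ with probabilities $\varpi_m$ satisfying $\varpi_{m+1}=\varpi_me^{-mN_m}$. Given $m$, let $F$ be a mixture of the densities $(k_{\mu,s}+k_{-\mu,s})/2$, $(\mu,s)\in D_m$, with weights uniform on the simplex. Define $f$ by (1), with any fixed $w$ satisfying (W).

**Theorem 1.** *Under the prior $\Pi^*$, (BvM) holds for every design satisfying (D) and every $f_0$ satisfying (F).*

The single prior $\Pi^*$ thus covers the Laplace and Cauchy densities. Subject to (F), it also covers densities with compact or disconnected support, and densities without a logarithmic moment.

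**Theorem 2.** *Let $\Pi$ have the form (1), and assume (W), (D), (F) and $\int|x|^2f_0<\infty$. Suppose that $f_0=F_0*\phi_{v_0}$ for some $v_0\ge0$ and some $F_0$ in the weak support of the law of $F$, where $\phi_0$ is the point mass at $0$. Then (BvM) holds.*

The support condition holds automatically, with $v_0=0$, if $F$ is a symmetrized Dirichlet process whose base measure has full support.

Both theorems follow from a general principle. Write
$$\mathcal L_n(\theta)=\int\prod_if(Y_i-X_i\theta)\,\Pi(df),$$
$$\mathcal N_n(\eta)=\iint_{|\theta-\theta_0|+\|f-f_0\|_1>\eta}\ \prod_if(Y_i-X_i\theta)\,\Pi(df)\,\pi(d\theta).$$
We use the following exponential form of posterior consistency.

**(C)** For every design satisfying (D) and every $\eta>0$, there are $c,\delta>0$ such that, with probability tending to one,
$$\mathcal N_n(\eta)\le e^{-cn}\inf_{|\theta-\theta_0|\le\delta}\mathcal L_n(\theta).$$

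**Theorem 3.** *For every prior of the form (1), conditions (W), (D), (F) and (C) imply (BvM).*

**Consequences.** Under each theorem, the coordinatewise posterior median $\hat\theta_n$ satisfies $\sqrt n(\hat\theta_n-\theta_0)=V_n^{-1}S_n+o_P(1)$, so it is efficient. Equal-tailed credible intervals have asymptotically correct coverage.

In the random intercept model with clusters of size $d$, the errors are $\varepsilon_i=b_i\mathbf 1+(e_{i1},\dots,e_{id})$, where all terms are independent and symmetric. If the common density of the $e_{ij}$ has finite Fisher information, then (F) holds by convexity of Fisher information. Theorem 1 therefore allows an arbitrary symmetric law for $b_i$.

If the variances are finite, Theorem 2 also applies to the structured prior in which $F$ is the law of $b\mathbf 1+(z_1,\dots,z_d)$. Here the laws of $b$ and of the i.i.d. $z_j$ receive independent symmetrized Dirichlet priors with full support. The support condition holds because $F$ depends weakly continuously on these two laws.

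**Scope.** The results are pointwise in $f_0$. They do not address growing $p$, as in [9, 11], or mixed models whose error vectors are not identically distributed.

### 1.4 Method

We first show that the marginal density of the errors satisfies $\Delta M\le2\lambda M$, with $\lambda$ independent of $n$. This upgrades consistency of the predictive density to consistency of its score. Sign symmetry then shows that a power of the posterior density approximately solves the first-order equation of a Gaussian density.

Several ingredients are borrowed. Superharmonic marginals appear in Stein's work on shrinkage [14]. Combining a power $q<1$ of a supersolution with the Sobolev inequality is Moser's device [12]. The oddness of the score is central in [3, 7, 15]. Rosa [13] also proves Bernstein–von Mises theorems by integration by parts, working over the parameter space, whereas our main estimate integrates over the data. Our consistency proofs follow Schwartz's testing scheme, with partition tests in the style of Barron; see [2]. Section 5 uses the first-order optimality condition for mixture likelihoods [16].

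Besides the Poincaré, Rellich and Hoeffding theorems, we use two standard inequalities.

- **Sobolev.** If $B\subset\mathbb R^p$ is a ball of radius at least $1$ and $r=1+1/p$, then
$$\|g\|_{L^r(B)}\le C_p\big(\|g\|_{L^1(B)}+\|\nabla g\|_{L^1(B)}\big).\tag{2}$$
- **Logarithmic Sobolev** [1, Chapter 5]. If $Q\subset\mathbb R^d$ is a cube of side $s$ and $\bar f$ is the average of $f\ge0$ over $Q$, then
$$\int_Qf\log(f/\bar f)\le C s^2\int_Q|\nabla\sqrt f|^2.\tag{3}$$

From now on we translate so that $\theta_0=0$. We write $E$ for expectation over $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$, and $\langle h\rangle=(1+|h|^2)^{1/2}$. Constants $C$ do not depend on $n$, and $n$ is always taken sufficiently large.

## 2. Consistency of the score

In Sections 2 and 3 we assume the hypotheses of Theorem 3. Define
$$M(y)=\int\prod_{i=1}^nf(y_i)\,\Pi(df),\qquad y\in\mathbb R^{nd}.$$
By (W), all negative moments of $v$ are finite. Hence $M$ is positive and smooth, with bounded derivatives. It is even in each block $y_i$ separately.

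Convolving $M$ with $N(0,tI_{nd})$ replaces $v$ by $v+t$. Since $w(v)\le e^{\lambda t}w(v+t)$, the convolution is at most $e^{\lambda t}M$. Differentiating at $t=0$ gives
$$\Delta M\le2\lambda M,\qquad\text{equivalently}\qquad\Delta\log M+|\nabla\log M|^2\le2\lambda.\tag{4}$$

By (C), the posterior of $\theta$ is consistent. Choose $\delta_n\to0$ with $\sqrt n\delta_n\to\infty$ such that the posterior mass of $\{|\theta|>\delta_n\}$ tends to zero in probability. Let $B_n=\{h\in\mathbb R^p:|h|\le\sqrt n\delta_n\}$, and fix $q\in(1/r,1)$, where $r=1+1/p$.

For $x\in\mathbb R^{nd}$ and $h\in B_n$, put $y=y(x,h)=(x_i-X_ih/\sqrt n)_{i\le n}$ and
$$\Lambda(x)=\frac1q\log\int_{B_n}M(y)^q\langle h\rangle\,dh,\qquad g(h)=M(y)^qe^{-q\Lambda(x)},\qquad\rho(h)=\langle h\rangle g(h).$$
For each $x$, $\rho$ is a probability density on $B_n$. Let $E_\nu$ denote expectation when $x=\varepsilon$ and $h$ is then drawn from $\rho$. Finally set
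$$U=(\nabla\log M)(y),\qquad U_0=(u(\varepsilon_1),\dots,u(\varepsilon_n)).$$

**Proposition 4.** $E_\nu|U-U_0|^2=o(n)$.

*Proof.* **Step 1: an energy inequality.** We have $\nabla\Lambda=\int U\rho\,dh$. Put $\Gamma=\int|U-\nabla\Lambda|^2\rho\,dh$. Differentiating again and using (4),
$$\Delta\Lambda=\int(\Delta\log M)(y)\,\rho\,dh+q\Gamma\le2\lambda-|\nabla\Lambda|^2-(1-q)\Gamma .$$
Multiply by $\chi^2$, where $\chi\in C_c^\infty(\mathbb R^{nd})$, and integrate by parts:
$$\int\big(|\nabla\Lambda|^2+(1-q)\Gamma\big)\chi^2\le2\lambda\int\chi^2+2\int\chi\nabla\chi\cdot\nabla\Lambda .$$
In particular, $\|\chi\nabla\Lambda\|_2\le C\|\chi\|_{H^1}$. Take a sequence $\chi_k$ converging in $H^1$ to $\prod_i\sqrt{f_0(x_i)}$. Applying this bound to differences shows that $\chi_k\nabla\Lambda$ converges in $L^2$. Fatou's lemma then gives
$$E|\nabla\Lambda|^2+(1-q)E\Gamma\le2\lambda+E[U_0\cdot\nabla\Lambda]<\infty.\tag{5}$$
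Since $E|U_0|^2=n\operatorname{tr}J$, it follows that
$$E|\nabla\Lambda|^2\le Cn.\tag{6}$$

**Step 2: leave-one-out consistency.** Fix $\eta>0$. Let $\beta(h)$ be the posterior probability of $\{\|f-f_0\|_1>\eta\}$ given $\theta=h/\sqrt n$. Let $\omega$ be the probability measure proportional to $\langle h\rangle1_{B_n}dh$. Since $\beta\le\beta^q$, Jensen's inequality gives
$$\int\beta\rho\,dh\le\left(\frac{\int\beta(h)\mathcal L_n(h/\sqrt n)\,\omega(dh)}{\inf_{|\theta|\le\delta_n}\mathcal L_n(\theta)}\right)^q.$$
The image of $\omega$ under $h\mapsto h/\sqrt n$ is at most $Cn^{(p+1)/2}\pi$. So the numerator is at most $Cn^{(p+1)/2}\mathcal N_n(\eta)$, and (C) gives $\int\beta\rho\,dh\to0$ in probability. The same argument applies after deleting any one observation $i_n$, because the reduced design satisfies (D).

Let $\Lambda_{-i}$ and $\rho_{-i}$ be defined with observation $i$ deleted, keeping the same $B_n$ and the same scaling. Let $\hat f_{i,h}$ be the posterior mean of $f$ given $\theta=h/\sqrt n$ and the remaining observations. The preceding paragraph and the continuity of translation in $L^1$ give
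$$\max_iE\int\big\|\hat f_{i,h}(\cdot-X_ih/\sqrt n)-f_0\big\|_1\,\rho_{-i}(h)\,dh\to0.\tag{7}$$

By Bayes' formula, $\Lambda(x)=\Lambda_{-i}(x_{-i})+\log G_i(x_i)$, where
$$G_i(z)^q=\int\hat f_{i,h}(z-X_ih/\sqrt n)^q\,\rho_{-i}(h)\,dh .$$
The function $G_i$ is positive and smooth, and it is determined by $x_{-i}$. By Jensen's inequality and $|a^q-b^q|^{1/q}\le|a-b|$, (7) implies
$$\max_iE\int|G_i^q-f_0^q|^{1/q}\to0.$$
Hence $G_i(\varepsilon_i)/f_0(\varepsilon_i)\to1$ in probability, uniformly in $i$.

**Step 3: weak convergence of the score.** Put $\tau_i=G_i/(f_0+G_i)\in(0,1]$. Since $f_0\in W^{1,1}$, the chain rule gives
$$\nabla(f_0\tau_i)=f_0\big[\tau_i^2u+\tau_i(1-\tau_i)\nabla\log G_i\big].$$
Let $\psi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. Integrating by parts in $x_i$, with $\psi,u,\tau_i$ evaluated at $\varepsilon_i$,
$$E\Big[\psi\cdot\big(\tau_i^2u+\tau_i(1-\tau_i)\nabla_i\Lambda\big)\Big]=-E[\tau_i\operatorname{div}\psi].$$
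By Step 2, $\tau_i(\varepsilon_i)\to1/2$ in $L^2$, uniformly in $i$. Average over $i$, and use (6), the Cauchy–Schwarz inequality and $-P_0\operatorname{div}\psi=P_0(\psi\cdot u)$. This yields
$$\frac1n\sum_iE[\psi(\varepsilon_i)\cdot\nabla_i\Lambda]\to P_0(\psi\cdot u).$$
Such $\psi$ are dense in $L^2(P_0)$. By (6) the limit therefore also holds for $\psi=u$, so $E[U_0\cdot\nabla\Lambda]=E|U_0|^2+o(n)$. Now (5) gives
$$E|\nabla\Lambda-U_0|^2+(1-q)E\Gamma\le2\lambda+E|U_0|^2-E[U_0\cdot\nabla\Lambda]=o(n).$$
Finally, $E_\nu|U-U_0|^2=E|\nabla\Lambda-U_0|^2+E\Gamma$. ∎

## 3. Proof of Theorem 3

**Proposition 5.** $\displaystyle R_n:=E\int_{B_n}\big|\nabla g(h)-q(S_n-V_nh)g(h)\big|\,dh\to0.$

*Proof.* Fix $\eta\in(0,1)$. Since $u$ is odd, there is an odd $\psi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $P_0|\psi-u|^2\le\eta^2$. In this proof, constants $C$ do not depend on $\eta$ or $\psi$.

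Put $a_i(y)=\nabla_i\log M(y)-\psi(y_i)$. We have $\nabla_h\log g=-qn^{-1/2}\sum_iX_i^TU_i$. Therefore
$$R_n=q\,E_\nu\frac{|T_1+T_2+T_3|}{\langle h\rangle},$$
where
$$T_1=-\frac1{\sqrt n}\sum_iX_i^Ta_i(y),\qquad T_2=-\frac1{\sqrt n}\sum_iX_i^T(\psi-u)(\varepsilon_i),$$
$$T_3=V_nh-\frac1{\sqrt n}\sum_iX_i^T\big(\psi(y_i)-\psi(\varepsilon_i)\big).$$
Proposition 4 shows in particular that $R_n$ is finite.

**The terms $T_2$ and $T_3$.** The summands of $T_2$ are independent and centred, so $E|T_2|\le L\eta$. Taylor's formula gives
$$T_3=\frac1n\sum_iX_i^T\big(J+D\psi(\varepsilon_i)\big)X_ih+O_\psi(\delta_n|h|).$$
Integration by parts shows that $J+P_0D\psi=P_0(u-\psi)u^T$, which has norm at most $C\eta$. Since $D\psi$ is bounded, we get $E_\nu[|T_3|/\langle h\rangle]\le C\eta+o(1)$.

**The term $T_1$.** Put $A^2=n^{-1}\sum_i|a_i(y)|^2$ and $Z=|T_1|/A$, with $Z=0$ when $A=0$. Proposition 4 and the bound $|y_i-\varepsilon_i|\le L\delta_n$ give $(E_\nu A^2)^{1/2}\le\eta+o(1)$. Hence
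$$E_\nu\frac{|T_1|}{\langle h\rangle}\le(\eta+o(1))\Big(E_\nu\frac{Z^2}{\langle h\rangle^2}\Big)^{1/2}.\tag{8}$$

The function $a_i$ is odd in $y_i$ and even in every other block. For independent uniform signs $\sigma_i$ and $\sum b_i^2\le1$, one has $E\exp\big((\sum\sigma_ib_i)^2/4\big)\le\sqrt2$. Apply this to each coordinate of $T_1$ and use convexity. With $c_0=1/(8pL^2)$, the mean of $e^{2c_0Z^2}$ is then at most $\sqrt2$ under any law of $y$ that is invariant under sign changes of the individual blocks.

Fix $h$ and put $t_i=X_ih/\sqrt n$. The density of $y_i$ is $f_i^+=f_0(\cdot+t_i)$. Its symmetrization is $(f_i^++f_i^-)/2$, where $f_i^-=f_0(\cdot-t_i)$. By (F),
$$\int\frac{2(f_i^+)^2}{f_i^++f_i^-}=1+\frac12\int\frac{(f_i^+-f_i^-)^2}{f_i^++f_i^-}\le1+\Big\|\sqrt{f_i^+}-\sqrt{f_i^-}\Big\|_2^2\le1+t_i^TJt_i.$$
The Cauchy–Schwarz inequality under the product of the symmetrized laws now gives, for each fixed $h$,
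$$Ee^{c_0Z^2}\le2\exp(h^TV_nh/2).\tag{9}$$

We transfer this bound to $E_\nu$. Let $K=1+\sup_n\|V_n\|$. The inequality $a\xi\le a\log a+e^\xi$ gives
$$c_0Z^2\rho\le K\langle h\rangle^2\rho+\rho\log\rho+e^{c_0Z^2-K\langle h\rangle^2}.$$
Divide by $\langle h\rangle^2$, integrate over $B_n$, and take expectations. Use (9), $\int g\le1$, and $\rho\log\rho/\langle h\rangle^2\le g\log_+g+g$. We obtain
$$E_\nu\frac{Z^2}{\langle h\rangle^2}\le C\Big(1+E\int_{B_n} g\log_+g\Big).$$
Since $(\log_+g)^{p+1}\le Cg$, Hölder's inequality and (2) give
$$\int_{B_n} g\log_+g\le C\|g\|_r\le C(1+\|\nabla g\|_1).$$
Also $E\|\nabla g\|_1\le R_n+E|S_n|+\|V_n\|\le R_n+C$. Combining these bounds with (8),
$$R_n\le C(\eta+o(1))(1+R_n)^{1/2}.$$
Thus $R_n$ is bounded and $\limsup R_n\le C\eta$. Let $\eta\downarrow0$. ∎

The next lemma is deterministic.

**Lemma 6.** *Let $B_n$ be closed balls centred at $0$ with radii tending to infinity. Let $g_n\in C^1(B_n)$ be nonnegative, with $\int_{B_n}\langle h\rangle g_n=1$. Let $S_n$ be bounded vectors, and let $V_n$ be symmetric matrices with eigenvalues in a compact subset of $(0,\infty)$. If*
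$$\int_{B_n}|\nabla g_n-q(S_n-V_nh)g_n|\,dh\to0,$$
*then the total variation distance between the law with density proportional to $g_n^{1/q}1_{B_n}$ and $N(V_n^{-1}S_n,V_n^{-1})$ tends to zero.*

*Proof.* It suffices to argue along subsequences, so assume $S_n\to S$ and $V_n\to V$. The norms $\|g_n\|_{W^{1,1}(B_n)}$ are bounded. Extend $g_n$ by zero. Rellich's theorem and the bound $\int_{|h|>R}g_n\le1/R$ give a further subsequence converging in $L^1(\mathbb R^p)$ to some $g_\infty$. The limit solves $\nabla g_\infty=q(S-Vh)g_\infty$ in distributions. Hence
$$g_\infty(h)=c\exp\big(q(S\cdot h-h^TVh/2)\big),\qquad c\ge0.$$

Suppose $c=0$, so that $\int g_n\to0$. The field $h/\langle h\rangle$ points outward on $\partial B_n$ and has divergence at most $p$. The divergence theorem gives
$$\int_{B_n}\frac h{\langle h\rangle}\cdot\nabla g_n\ge-p\int g_n.$$
Consequently
$$q\int\frac{h^TV_nh}{\langle h\rangle}g_n\le(p+q|S_n|)\int g_n+o(1)\to0.$$
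Since $\langle h\rangle\le1+|h|^2/\langle h\rangle$, this contradicts $\int\langle h\rangle g_n=1$. So $c>0$.

By (2), $g_n$ is bounded in $L^r$. Since $1<1/q<r$, interpolation gives $g_n\to g_\infty$ in $L^{1/q}$. Hence $g_n^{1/q}\to g_\infty^{1/q}$ in $L^1$, which proves the lemma. ∎

We have $S_n=O_P(1)$, and $g^{1/q}$ is proportional to $\mathcal L_n(h/\sqrt n)$. Proposition 5 and Lemma 6 therefore give the Gaussian approximation, in probability, for the normalized restriction of $\mathcal L_n(h/\sqrt n)$ to $B_n$. On $B_n$, the density of $\pi$ at $h/\sqrt n$ converges uniformly to a positive constant. The posterior mass outside $B_n$ tends to zero in probability. This proves Theorem 3. ∎

## 4. Tests, approximation, and the proof of Theorem 2

Fix $\gamma\in(1/\kappa,2/d)$ and put $v_n=n^{-\gamma}$. By (W),
$$e^{Cn}\,\Pi(v<v_n)\to0\quad\text{for every }C.\tag{10}$$
By (D), there is $a\in(0,1)$ such that for every unit vector $e\in\mathbb R^p$,
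$$\#\{i:|X_ie|_\infty\ge a\}\ge an.\tag{11}$$
Given $(\theta,f)$, let $P_i$ be the law with density $f(\cdot-X_i\theta)$.

**Lemma 7.** *For each $\eta>0$ there are $c\in(0,1)$ and sets $\Omega_n\subset\mathbb R^{nd}$, with $P_0^n(\Omega_n)\to1$, that have the following property for all large $n$. Let $f=F*\phi_v$ with $F$ symmetric, $v\ge v_n$ and $|\theta|+\|f-f_0\|_1>\eta$. Let $Q_i\le P_i+Q_i'$ be measures, where each $Q_i'$ has mass at most $c$. Then*
$$\Big(\bigotimes_iQ_i\Big)(\Omega_n)\le e^{-cn}.$$

*Proof.* We construct $\beta\in(0,1)$ and a family of $e^{o(n)}$ tuples $(\varphi_1,\dots,\varphi_n)$ of $[0,1]$-valued functions. For each admissible $(\theta,f)$, some tuple will satisfy
$$\sum_i(P_0\varphi_i-P_i\varphi_i)\ge\beta n.\tag{12}$$
Choose $\eta_1\in(0,\eta/2)$ such that $\|f_0(\cdot-t)-f_0\|_1\le\eta/16$ whenever $|t|\le L\eta_1$.

*Case 1: $|\theta|>\eta_1$.* From a fixed finite net of the unit sphere, choose $e$ within $a/(2L)$ of $\theta/|\theta|$. For each index counted in (11), there is a signed coordinate vector $e_i$, determined by $e$ and $i$, with $e_i\cdot X_i\theta\ge a\eta_1/2$. Choose $s_i$, depending only on $e_i$, such that
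$$P_0(s_i<e_i\cdot x\le s_i+a\eta_1)\ge\beta_0,$$
where $\beta_0>0$ is fixed. For these indices put
$$\varphi_i(x)=\tfrac12\,1\{e_i\cdot x<-s_i\}+\tfrac12\,1\{e_i\cdot x\le s_i+a\eta_1\},$$
and put $\varphi_i=0$ for the others. Symmetry of $f_0$ gives $P_0\varphi_i\ge(1+\beta_0)/2$. Symmetry of $f$ gives $P_i(e_i\cdot x<-s_i)\le P_i(e_i\cdot x>s_i+a\eta_1)$, so $P_i\varphi_i\le1/2$. Thus (12) holds if $\beta\le a\beta_0/2$.

*Case 2: $|\theta|\le\eta_1$.* Here $\int(f_0-f)_+>\eta/4$. Take a fixed cube of $P_0$-mass at least $1-\eta/32$. Divide it into cubes of side $b_n$, where $b_n=o(\sqrt{v_n})$ and $b_n^{-d}=o(n)$. This is possible because $\gamma d/2<1$.

We have $\|\nabla f\|_1\le Cv_n^{-1/2}$ and $\nabla f_0\in L^1$. By the $L^1$ Poincaré inequality, replacing $f$ and $f_0$ by their averages on the small cubes changes them by $o(1)$ in $L^1$, uniformly in $f$. Hence some union $H$ of small cubes satisfies
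$$\int_H(f_0-f)\ge\eta/4-\eta/32-o(1).$$
Choose $\theta'$ within $1/n$ of $\theta$ from a net of $\{|\theta|\le\eta_1\}$ with $O(n^p)$ points. Put $\varphi_i=1_{H+X_i\theta'}$. Then
$$P_0\varphi_i\ge\int_Hf_0-\frac\eta{16},\qquad P_i\varphi_i\le\int_Hf+\frac C{n\sqrt{v_n}}=\int_Hf+o(1).$$
So (12) holds if $\beta\le\eta/8$. The two cases together use $e^{o(n)}$ tuples.

Let $\Omega_n$ be the set on which $\sum_i(\varphi_i(x_i)-P_0\varphi_i)\ge-\beta n/2$ for every tuple. Hoeffding's inequality and a union bound give $P_0^n(\Omega_n)\to1$.

Put $\tau=\beta/4$ and $c=\beta^2/64$. Then $\int e^{\tau\varphi_i}dQ_i\le1+\tau P_i\varphi_i+\tau^2+3c$. For a tuple satisfying (12), Markov's inequality gives
$$\Big(\bigotimes_iQ_i\Big)(\Omega_n)\le\exp\big(n(-\tau\beta/2+\tau^2+3c)\big)=e^{-cn}.\qquad∎$$

**Lemma 8.** *Let $k$ be the standard normal or Cauchy density, and put $k_s=s^{-d}k(\cdot/s)$. Under (F), $P_0\log_+\big(f_0/(f_0*k_s)\big)$ is finite for every $s>0$ and tends to zero as $s\to0$.*

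*Proof.* Let $\bar f_s$ be obtained by averaging $f_0$ over a grid of cubes of side $s$. The negative part of $f_0\log(f_0/\bar f_s)$ is at most $|f_0-\bar f_s|$. Summing (3) over the grid gives
$$P_0\log_+(f_0/\bar f_s)\le Cs^2\operatorname{tr}J+\|f_0-\bar f_s\|_1,$$
which is finite and tends to zero. Moreover, $f_0*k_s\ge\bar f_s\min_{|z|\le\sqrt d}k(z)$. Thus
$$\log_+\big(f_0/(f_0*k_s)\big)\le C+\log_+(f_0/\bar f_s).$$
The left side is therefore integrable, and it is uniformly integrable along any sequence $s\to0$. It tends to zero in $P_0$-probability because $f_0*k_s\to f_0$ in $L^1$. ∎

**Proof of Theorem 2.** We verify (C). Fix $\eta$, and take $c,\Omega_n$ from Lemma 7. That lemma with $Q_i=P_i$, together with (10) and Fubini's theorem, gives
$$E\Big[1_{\Omega_n}\,\mathcal N_n(\eta)\Big/\prod_if_0(\varepsilon_i)\Big]\le2e^{-cn}.$$
So $\mathcal N_n(\eta)\le e^{-cn/2}\prod_if_0(\varepsilon_i)$ with probability tending to one.

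By Lemma 8, choose $v_1>v_0$ such that $f_1=F_0*\phi_{v_1}$ satisfies $P_0\log_+(f_0/f_1)<c/8$. Let $\mathcal U_j$ be the set of pairs $(F,v)$ with $F$ within Prokhorov distance $1/j$ of $F_0$ and $|v-v_1|<1/j$. Each $\mathcal U_j$ has positive prior mass. Put
$$\ell_j(x)=\inf\{(F*\phi_v)(x-t):(F,v)\in\mathcal U_j,\ |t|\le1/j\}.$$
By joint continuity, $\ell_j\uparrow f_1$. For large $j$, every such $F$ gives mass at least $1/2$ to a fixed ball, so $\ell_j(x)\ge C^{-1}e^{-C|x|^2}$. The second moment assumption and dominated convergence give $P_0\log(f_1/\ell_j)\to0$.

Fix $j$ with $P_0\log_+(f_0/\ell_j)<c/4$. By the law of large numbers, with probability tending to one,
$$\inf_{|\theta|\le1/(jL)}\mathcal L_n(\theta)\ge\Pi(\mathcal U_j)\prod_i\ell_j(\varepsilon_i)\ge e^{-cn/4}\prod_if_0(\varepsilon_i).$$
This proves (C), and Theorem 3 applies. ∎

## 5. Proof of Theorem 1

Again we verify (C). Without a tail condition, the Kullback–Leibler divergence from $f_0$ may be infinite for every density charged by the prior. We therefore compare likelihoods with a reference function whose tails are fitted within each level of the prior.

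### 5.1 Reference functions

Let $\mathcal C_m$ be the set of mixtures available for $F$ at level $m$, and put $\tilde f=f_0*k_{0,1}$. The triangle inequality gives
$$\frac{k_{\mu,s}}{k_{\mu',s'}}\le\frac s{s'}\Big(1+\frac{s'+|\mu-\mu'|}s\Big)^{d+1}.\tag{13}$$
Also, $\log k_{\mu,s}$ is Lipschitz with constant $(d+1)/(2s)$. A common bound on such Lipschitz constants is preserved under mixing.

Let $G_m$ maximize $\int\tilde f\log(G/k_{0,1})$ over those $G\in\mathcal C_m$ that use only scales $s\ge1$. By (13), the ratios $G/k_{0,1}$ are bounded above and away from zero. So the maximum exists, and we may differentiate under the integral.

Put $\zeta_m=\tilde f/G_m$, which is even. Differentiating toward a vertex of the simplex gives
$$\int\zeta_mk_{\mu,s}\le1\qquad\text{for }(\mu,s)\in D_m,\ s\ge1.\tag{14}$$
The function $\log\zeta_m$ is Lipschitz with constant $d+1$.

**Lemma 9.** *Let $F\in\mathcal C_{m+1}$ and $f=F*\phi_v$. Put $T=1+2^{-m}|\theta|+\sqrt v$ and $b=2d+2$.*

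*(i) For every $i$, $P_i\zeta_m\le C_1T^b$.*

*(ii) For each $R_0>0$ there is $C_2$ such that $P_i(|x|\le R_0)\le C_2T^{-1/4}$ for at least $an$ indices $i$.*

*The constants do not depend on $m,F,v,\theta,n$.*

*Proof.* (i) It suffices to show that, for $(\mu,s)\in D_{m+1}$ and $t\in\mathbb R^d$,
$$\int\zeta_mk_{\mu+t,s}\le Cz^b,\qquad z=1+2^{-m}|t|.\tag{15}$$
Indeed, one then averages over the mixture and over $t=X_i\theta+\sqrt v\,\xi$, where $\xi$ is standard normal.

If $s<1$, then $\int\zeta_mk_{\mu+t,s}\le C\int\zeta_mk_{\mu+t,1}$. On the unit ball around $\mu+t$ this follows from the Lipschitz bound on $\log\zeta_m$. Outside that ball, $k_{\mu+t,s}\le Ck_{\mu+t,1}$. Since $(\mu,1)\in D_{m+1}$, we may assume $s\ge1$.

Then $|\mu+t|\le2^{m+1}z\sqrt s$. Let $s'$ be the power of $4$ in $[4z^2s,16z^2s)$.

- If $s'\le4^m$, round each coordinate of $\mu+t$ toward zero to obtain $\mu'\in\mathbb Z^d$. Then $(\mu',s')\in D_m$, and (13) gives $k_{\mu+t,s}\le Cz^bk_{\mu',s'}$.
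- If $s'>4^m$, then $4^m/s\le16z^2$, $|\mu+t|/s\le8z^2$ and $s/4^m\le4$. So (13) gives $k_{\mu+t,s}\le Cz^bk_{0,4^m}$.

In both cases (14) proves (15).

(ii) By (11), at least $an$ indices satisfy $|X_i\theta|\ge a|\theta|$. Fix such an index and a component $(\mu,s)\in D_{m+1}$. We may assume that $T$ is large.

If $s\vee\sqrt v\ge T^{1/4}$, the density $k_{\mu,s}*\phi_v$ is bounded by $CT^{-d/4}$, which suffices.

Otherwise $|\theta|\ge2^mT/2$ and $|\mu|\le2^{m+1}T^{1/8}$. Hence $|\mu+X_i\theta|\ge R_0+aT/4$. Let $\xi$ and $\xi'$ be standard normal and Cauchy vectors. The mass that this component of $P_i$ gives to $\{|x|\le R_0\}$ is at most
$$\Pr\big(|\xi|+|\xi'|\ge aT^{3/4}/4\big)\le CT^{-3/4}.\qquad∎$$

### 5.2 The numerator

Fix $\eta>0$, and take $c,\Omega_n$ from Lemma 7. Put $a_0=a/(16b)$, and choose $R_0$ with $P_0(|x|>R_0)<a_0$. Let $\Omega_n'$ be the set on which at most $a_0n$ of the $x_i$ satisfy $|x_i|>R_0$. Then $P_0^n(\Omega_n')\to1$.

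For constants $A\ge1$ and $R\ge R_0$, to be chosen in that order, define
$$r_m(x)=\begin{cases}f_0(x),&|x|\le R,\\ Af_0(x)/\zeta_m(x),&|x|>R.\end{cases}$$
Take $(\theta,f)$ as in Lemma 9. Let $Q_i$ have density $1_{\{|x|\le R\}}+A^{-1}\zeta_m1_{\{|x|>R\}}$ with respect to $P_i$. For every measurable set $\Omega$,
$$E\Big[1_\Omega\prod_i\frac{f(\varepsilon_i-X_i\theta)}{r_m(\varepsilon_i)}\Big]\le\Big(\bigotimes_iQ_i\Big)(\Omega).\tag{16}$$
By Lemma 9(i), $Q_i$ is at most $P_i$ plus a measure of mass $C_1T^b/A$.

Suppose first that $T$ is large. Sum over the possible sets of indices with $|x_i|>R_0$. On $\Omega_n'$, at least $an/2$ of the indices in Lemma 9(ii) have $|x_i|\le R_0$. Therefore
$$\Big(\bigotimes_iQ_i\Big)(\Omega_n')\le2^n\big(C_2T^{-1/4}\big)^{an/2}\big((1+C_1)T^b\big)^{a_0n}\le\big(CT^{-a/16}\big)^n.$$
This is at most $e^{-n}$ for $T\ge T_0$, where $T_0$ does not depend on $m$, $A$ or $R$.

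Now fix $A=1\vee(C_1T_0^b/c)$. If $T<T_0$, $v\ge v_n$ and $|\theta|+\|f-f_0\|_1>\eta$, then Lemma 7 gives $(\bigotimes_iQ_i)(\Omega_n)\le e^{-cn}$. If $T<T_0$ and $v<v_n$, the total mass of $\bigotimes_iQ_i$ is at most $2^n$, and (10) applies.

Let $\mathcal N_{n,j}$ be $\mathcal N_n(\eta)$ computed with the prior conditioned on level $j$. Integrating (16) over that prior gives
$$E\Big[1_{\Omega_n\cap\Omega_n'}\,\mathcal N_{n,j}\Big/\prod_ir_m(\varepsilon_i)\Big]\le2e^{-cn}\qquad\text{whenever }j\le m+1.\tag{17}$$
This holds for all large $n$, uniformly in $j$, $m$ and $R\ge R_0$.

### 5.3 The denominator

For $\alpha\in(0,1)$ and $G\in\bigcup_m\mathcal C_m$, put
$$W=-3\log(1-\alpha)+1_{\{|x|>R\}}\Big(\log\frac A\alpha+\log_+\frac{f_0}{\tilde f}\Big)+1_{\{|x|\le R\}}\log_+\frac{f_0}G .$$
We arrange that $P_0W<c/4$ by making the mean of each term less than $c/12$.

1. Choose $\alpha$ small.
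2. Choose $R$ large. This works because $P_0\log_+(f_0/\tilde f)<\infty$ by Lemma 8.
3. Use Lemma 8 to choose $s=4^{-l}$ with $P_0\log_+\big(f_0/(f_0*k_{0,s})\big)<c/24$. Approximate $P_0$ weakly by symmetric, finitely supported laws on $\bigcup_m4^{-m}\mathbb Z^d$. Their convolutions with $k_{0,s}$ lie in $\bigcup_m\mathcal C_m$. They converge uniformly on $\{|x|\le R\}$ to the positive continuous function $f_0*k_{0,s}$. So one of them is a suitable $G$, say $G\in\mathcal C_{m_0}$.

For $m\ge m_0$ put $H_m=(1-\alpha)G+\alpha G_m\in\mathcal C_m$. Given level $m$, the event $F\ge(1-\alpha)H_m$ has probability at least $\alpha^{N_m}$, since it contains a copy of the weight simplex scaled by $\alpha$.

The functions $\log H_m$ have a common Lipschitz constant. Hence there is $\delta>0$, independent of $m$, such that
$$(H_m*\phi_v)(x-t)\ge(1-\alpha)H_m(x)\qquad\text{for all }x,\ v\le\delta,\ |t|\le L\delta.$$
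If $F\ge(1-\alpha)H_m$, $v\le\delta$ and $|\theta|\le\delta$, it follows that
$$f(x-X_i\theta)\ge(1-\alpha)^2H_m(x)\ge e^{-W(x)}r_m(x).$$
The last inequality uses the component $(1-\alpha)G$ for $|x|\le R$ and the component $\alpha G_m$ for $|x|>R$.

The function $W$ does not depend on $m$. By the law of large numbers, with probability tending to one, simultaneously for all $m\ge m_0$,
$$\inf_{|\theta|\le\delta}\mathcal L_n(\theta)\ge\varpi_m\,\alpha^{N_m}\,\Pi^*(v\le\delta)\,e^{-cn/4}\prod_ir_m(\varepsilon_i).\tag{18}$$

### 5.4 Summing over levels

Put $m(j)=\max(j-1,m_0)$. We have $\mathcal N_n(\eta)=\sum_j\varpi_j\mathcal N_{n,j}$. On the event where (18) holds,
$$\frac{\mathcal N_n(\eta)}{\inf_{|\theta|\le\delta}\mathcal L_n(\theta)}\le Ce^{cn/4}\sum_j\frac{\varpi_j}{\varpi_{m(j)}\,\alpha^{N_{m(j)}}}\cdot\frac{\mathcal N_{n,j}}{\prod_ir_{m(j)}(\varepsilon_i)}.$$
For $j>m_0$, the first factor in the sum equals $(e^{-(j-1)}/\alpha)^{N_{j-1}}$. These factors are summable. By (17), the expectation of the right side over $\Omega_n\cap\Omega_n'$ is $O(e^{-3cn/4})$. Markov's inequality shows that the ratio is at most $e^{-cn/2}$ with probability tending to one.

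This proves (C), and Theorem 3 gives Theorem 1. ∎

## References

1. D. Bakry, I. Gentil and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
2. A. Barron, M. Schervish and L. Wasserman. The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* 27 (1999).
3. P. J. Bickel. On adaptive estimation. *Ann. Statist.* 10 (1982).
4. P. J. Bickel and B. J. K. Kleijn. The semiparametric Bernstein–von Mises theorem. *Ann. Statist.* 40 (2012).
5. I. Castillo. A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152 (2012).
6. I. Castillo and J. Rousseau. A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43 (2015).
7. M. Chae. *The semiparametric Bernstein–von Mises theorem for models with symmetric error.* Ph.D. thesis, Seoul National University, 2015. arXiv:1510.05247.
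8. M. Chae, Y. Kim and B. J. K. Kleijn. The semi-parametric Bernstein–von Mises theorem for regression models with symmetric errors. *Statist. Sinica* 29 (2019). arXiv:1607.04367.
9. M. Chae, L. Lin and D. B. Dunson. Bayesian sparse linear regression with unknown symmetric error. *Inf. Inference* 8 (2019). arXiv:1608.02143.
10. S. Franssen, J. Nguyen and A. van der Vaart. The Bernstein–von Mises theorem for semiparametric mixtures. arXiv:2412.00219.
11. K. Lee, M. Chae and L. Lin. Bayesian high-dimensional semi-parametric inference beyond sub-Gaussian errors. arXiv:2008.13174.
12. J. Moser. On Harnack's theorem for elliptic differential equations. *Comm. Pure Appl. Math.* 14 (1961).
13. P. Rosa. Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.
14. C. Stein. Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9 (1981).
15. C. J. Stone. Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* 3 (1975).
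16. B. G. Lindsay. The geometry of mixture likelihoods: a general theory. *Ann. Statist.* 11 (1983).
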